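\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{conv}[thm]{Convention}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bm}{\mathbf{m}}
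\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sma}{\wedge}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sk}{\mathrm{sk}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\Tel}{Tel}

\title[Comparing equivariant infinite loop space machines]
{Equivariant infinite loop space machines,\\ compared on representable functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
May, Merling, and Osorno proved that the Segal and operadic machines for a finite
group $G$ produce equivalent genuine $G$-spectra. We give a short proof. We resolve
the input by representable functors, on which one machine gives a finite wedge of
sphere spectra and the other gives the corresponding product.

The argument uses no delooping theorem, no group completion theorem, and no
approximation theorem. It proves more than the original statement, since the input
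need not be special and the operad need not be $E_\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a finite group. There are two standard ways to make a genuine $G$-spectrum
out of a $G$-space with a coherently commutative addition. The first is Segal's
\cite{Seg}, made equivariant by Segal and Shimakawa \cite{Shim}. The second is May's
operadic construction \cite{MayGeo}, whose equivariant form is developed by Costenoble
and Waner \cite{CW} and by Guillou and May \cite{GM}. Both extend to diagrams $Y$ on
the category of operators $\sD$ of an operad, where their $V$th spaces are
\[
\bS Y(V)=B\big((S^V)^\bullet,\sD_G,Y\big)
\qquad\text{and}\qquad
\bE Y(V)=B(\Sigma^V\bL,\bD_V,Y).
\]
The first is a categorical bar construction and the second is a monadic one.

Nonequivariantly, the two machines agree by the uniqueness theorem of May and Thomason
\cite{MT}, but that argument does not reach deloopings by nontrivial representations.
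The equivariant comparison is the main theorem of May, Merling, and Osorno
\cite[Theorem 6.1]{MMO}, who prove it for $E_\infty$ operads and special $Y$. We prove
the following form of it, which is made precise in Theorem \ref{main}.

\begin{mthm}
For every $\sD_G$-$G$-space $Y$, special or not, the orthogonal $G$-spectra $\bS Y$
and $\bE Y$ are connected by a natural zigzag of three stable equivalences.
\end{mthm}

The proof in \cite{MMO} constructs a zigzag of five maps from a homotopy along the
paths in the Steiner operads. Four of the maps are analyzed directly. The fifth is
shown to be an equivalence by showing that both machines group complete $Y(\one)$. On
the Segal side, this takes the Segal--Shimakawa delooping theorem and the group
completion theorem. On the operadic side, it takes the equivariant approximation
theorem, the commutation of $\Omega^V$ with realization, and the replacement of special
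$\sD$-spaces by algebras over the operad. The recent work of Kong, May, and Zou
\cite{KMZ1,KMZ2} recasts the operadic machine and refers to \cite{MMO} for the
comparison.

We need none of these results, and we do not need the homotopy. Our starting point is
that $\bE$ preserves colimits when it is viewed as a functor on \emph{all}
$\sD$-spaces. It is therefore controlled by its values on the representable functors
$\sD[T]$, for finite $G$-sets $T$. These are not special, but an extra degeneracy
computes $\bE\sD[T]$ to be a $T$-fold wedge of sphere spectra. The Segal machine is
built from the $T$-fold products of sphere spectra. A formal evaluation map compares
the two naturally in $T$, and it is an equivalence because finite wedges and products
agree stably.

The principle that a colimit preserving functor on modules is a tensor product goes
back to Eilenberg and Watts \cite{Eil,Watts}. Characterizations of delooping functors
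by universal properties are familiar for $\infty$-categories; see \cite{GGN} and,
equivariantly, \cite{CHLL,Lenz}. Theorem \ref{unique} is an elementary point-set
relative of these, with hypotheses that can be checked directly on the monadic bar
construction. Two of our ingredients also occur in \cite[\S6]{MMO}, namely the
comparison of wedges with products and the passage to the colimit over the Steiner
operads.

\subsection*{Outline and commentary}
Section \ref{prelim} lists the general facts that we quote, and Section
\ref{machines} defines the machines. The comparison is in Section \ref{comparison}.
It uses two properties of $\bE$, whose proofs are deferred to Section \ref{proofs}.

One of them is homotopy invariance, which rests on the fact that the monad $\bD_V$
preserves equivalences. This is the subject of most of \cite[\S7]{MMO}. We use the same
filtration, which comes from \cite[\S5]{MT}, but we apply it to a larger class of
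tensor products. The latching spaces then belong to the class, so a single induction
replaces the combinatorial analysis of their fixed points. Section \ref{lie} gives the
extension to compact Lie groups that is stated in \cite[\S9.4]{MMO}.

We take definitions from \cite{MMO}, but no results. We do not reprove the earlier
theorems that each machine separately takes special input to positive
$\Omega$-$G$-spectra, since they play no part in the comparison.

\section{Preliminaries}\label{prelim}

\subsection{Facts about $G$-spaces and $G$-cofibrations}\label{spaces}
The group $G$ is finite until Section \ref{lie}, and $H$ and $K$ denote subgroups.
Spaces are compactly generated and weak Hausdorff. A weak $G$-equivalence is a $G$-map
that is a weak equivalence on all fixed point spaces. A $G$-cofibration is a $G$-map
with the unbased equivariant homotopy extension property, and a based $G$-space $X$ is
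\emph{well-based} if $\ast\to X$ is a $G$-cofibration. We use the following standard
facts, for $G$ and for its products with symmetric groups. See \cite[Appendix]{BV} for
the first four, and \cite[Appendix A]{Seg} and \cite[Appendix]{MayPerm} for the fifth.

\begin{enumerate}[(C1)]
\item Equivariant cofibrations are closed inclusions. They are preserved by wedges,
cobase change, countable composition, restriction along homomorphisms, and passage to
orbits by a normal subgroup. The pushout product of two of them, for $\times$ or for
$\sma$, is another.
\item $A\subset X$ is a $G$-cofibration if and only if there are an invariant function
$u\colon X\to I$ with $u^{-1}(0)=A$ and a $G$-homotopy $h$ rel $A$ with $h_0=\id$ and
$h_1(x)\in A$ when $u(x)<1$. Using $\max_i u(x_i)$ and $h^n$, it follows that
$\ast\to X^n$ is a $(G\times\Sigma_n)$-cofibration if $X$ is well-based.
\item (Lillig's union theorem, in the form \cite[Theorem A.2.7]{BV}.) Suppose that $G$
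permutes closed subspaces $A_1,\dots,A_n$ of $X$ through an action on the indices. If,
for each nonempty set $\sigma$ of indices, $\bigcap_{i\in\sigma}A_i\to X$ is a
cofibration for the stabilizer of $\sigma$, then $\bigcup_iA_i\to X$ is a
$G$-cofibration.
\item Pushouts along $G$-cofibrations, colimits of sequences of $G$-cofibrations, and
smash products of well-based $G$-spaces preserve weak $G$-equivalences.
\item Call a simplicial $G$-space \emph{good} if its degeneracies are
$G$-cofibrations. The skeletal inclusions in its realization are then
$G$-cofibrations. A degreewise weak $G$-equivalence between good simplicial $G$-spaces
realizes to a weak $G$-equivalence.
\end{enumerate}

\subsection{Facts about $G$-spectra}\label{spectra}
A $G$-spectrum is an orthogonal $G$-spectrum \cite{MM}, and $S$ is the sphere. We call
$P$ well-based if each $P(V)$ is so. Let $V_n$ be the sum of $n$ copies of the regular
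representation. The homotopy groups of $P$ are
\[
\pi_k^H(P)=\colim_{n\ge |k|}\,[S^{k+V_n},P(V_n)]^H .
\]
For $k<0$, the symbol $k+V_n$ means the complement in $V_n$ of a trivial summand of
dimension $-k$. A stable equivalence is a map that induces isomorphisms on these groups.

Homotopy groups take wedges to sums and commute with colimits of sequences of
$h$-cofibrations. An $h$-cofibration has a long exact sequence of homotopy groups, and
smashing with a based $G$-CW complex preserves stable equivalences
\cite[Theorems III.3.5 and III.3.11]{MM}.

For a finite $G$-set $T$, let $P^T$ be the $G$-spectrum with $V$th space
$\mathrm{Map}(T,P(V))$. It is well-based if $P$ is, by (C2). Let
$\kappa\colon\Sigma^\infty T_+\to S^T$ be the inclusion of the wedge in the product.
Part (iii) below is the simplest case of the Wirthm\"uller isomorphism
\cite[\S II.6]{LMS}. We include the classical proof.

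\begin{lem}\label{stable}
Let $f\colon P\to Q$ be a stable equivalence. The following maps are stable
equivalences.
\begin{enumerate}[(i)]
\item $f^T\colon P^T\to Q^T$.
\item $f\sma A\colon P\sma A\to Q\sma A$, if $P$, $Q$, and the $G$-space $A$ are
well-based.
\item $\kappa\colon\Sigma^\infty T_+\to S^T$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), $\pi_k^H(P^T)=\prod_{t}\pi_k^{H_t}(P)$, where $t$ runs over representatives
of the $H$-orbits in $T$ and $H_t$ is the stabilizer. For (ii), (C4) allows us to
replace $A$ by a $G$-CW approximation.

For (iii), put $V=V_n$ and $d=\dim V^K$, so that $d\ge n$. On $K$-fixed points at
level $V$, $\kappa$ is the inclusion
\[
\bigvee_{t\in T^K}S^{V^K}\longrightarrow\prod_{t\in T/K}S^{V^{K_t}} .
\]
If $K_t\ne K$, then $\dim V^{K_t}=[K:K_t]\,d\ge 2d$. All cells outside the wedge thus
have dimension at least $2d$, and the inclusion is $(d+n-1)$-connected. The cells
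$H/K\times D^j$ of $S^{k+V}$ have $j\le d+k$. By induction over these cells (the
equivariant Whitehead theorem \cite[\S2]{Adams}), $\kappa$ induces a bijection on
$[S^{k+V},-]^H$ once $n>k+1$.
\end{proof}

\section{The Segal and operadic machines}\label{machines}

We recall the input of the machines and give a convenient form of the cofibration
condition on it. We then define the machines and state what we need to know about each.

\subsection{Categories of operators and their diagrams}\label{operators}

\begin{ass}\label{operad}
We fix an operad $\sC$ of $G$-spaces such that $\sC(0)$ is a point, the inclusion
$\{\id\}\to\sC(1)$ is a $G$-cofibration, and $\sC(1)\to\ast$ is a weak $G$-equivalence.
\end{ass}

The $E_\infty$ $G$-operads of \cite{MMO} satisfy this assumption, and so does the
commutativity operad.

It is convenient to omit the basepoints of finite sets and to put
$\bn=\{1,\dots,n\}$. Then $\sF$ is the category of finite sets and partially defined
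functions, and $\Pi$ is its subcategory of partially defined injections. Let
$\Lambda\subset\Pi$ consist of the nonempty sets and the everywhere defined injections.
Write $\sC(U)$ for the space of operations with inputs labelled by a finite set $U$.
The category of operators $\sD$ of $\sC$ has the finite sets as objects, and
\[
\sD(U,U')=\coprod_{\phi\in\sF(U,U')}\ \prod_{j\in U'}\sC(\phi^{-1}j).
\]
Composition comes from that of $\sC$, and the summand of the nowhere defined function
is a disjoint basepoint. We have functors $\Pi\subset\sD\xrightarrow{\ \xi\ }\sF$.

A \emph{$\sD$-space} $Y$ consists of based $G$-spaces $Y(U)$ and associative and unital
based $G$-maps $\sD(U,U')\sma Y(U)\to Y(U')$. This forces $Y(\emptyset)=\ast$. We define
$\Pi$-spaces in the same way, and a \emph{$\Lambda$-space} is a functor from $\Lambda$
to based $G$-spaces. Colimits and smash products with based $G$-spaces are formed
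objectwise in all three categories.

\begin{conv}
When $U$ and $U'$ are finite $H$-sets, $H$ acts diagonally on $Y(U)$ and on
$\sD(U,U')$, through the given $G$-action and through permutations of $U$ and $U'$. A
homomorphism $\alpha\colon H\to\Sigma_n$ determines an $H$-set $\bn^\alpha$. We write
$\sD_G$ and $\Pi_G$ for the resulting categories, enriched in based $G$-spaces, whose
objects are the $G$-sets $\bn^\alpha$.

The identity function $\bn\to\bn^\alpha$ is an isomorphism in $\Pi_G$, on which $g$
acts by composition with $\alpha(g)$. It follows that enriched functors on $\sD_G$ are
the same thing as $\sD$-spaces, and that tensor products over $\Pi_G$ agree with
tensor products over $\Pi$. This translates the notation of \cite{MMO} into ours.
\end{conv}

\begin{defn}
A map $f$ of $\Lambda$-spaces is a \emph{level equivalence} if $f(U)$ is a weak
$H$-equivalence for all $H\subset G$ and all nonempty finite $H$-sets $U$.
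\end{defn}

\begin{rem}\label{retract}
For maps of $\Pi$-spaces, it suffices to check that $f(T)$ is a weak $G$-equivalence
for finite $G$-sets $T$. Indeed, $U$ is an $H$-equivariant retract in $\Pi$ of
$G\times_HU$.
\end{rem}

\subsection{Cofibrant diagrams}\label{cofibrant}
For $n\ge1$ and a based $(G\times\Sigma_n)$-space $X$, let $F_nX$ be the
$\Lambda$-space $\Lambda(\bn,-)_+\sma_{\Sigma_n}X$. Thus $F_nX(U)$ is a wedge of copies
of $X$, one for each $n$-element subset of $U$.

\begin{defn}
A \emph{cell} is a map $F_nA\to F_nX$ induced by a based map $A\to X$ that is a
$(G\times\Sigma_n)$-cofibration. The \emph{cofibrations} of $\Lambda$-spaces form the
smallest class that contains the cells and is closed under wedges, cobase change, and
countable composition. We call $Z$ \emph{cofibrant} if $\ast\to Z$ is a cofibration.
For $\Pi$-spaces and $\sD$-spaces, these terms and the term level equivalence refer to
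the underlying $\Lambda$-spaces.
\end{defn}

By (C1), evaluation at a finite $G$-set takes cofibrations to $G$-cofibrations. In
particular, $Z(T)$ is well-based if $Z$ is cofibrant. The next observation and lemma
are standard Reedy theory \cite{BM,RV}.

\begin{obs}\label{corner}
Let $\tau\colon\Psi\to\Psi'$ be a natural transformation between colimit preserving
functors on $\Lambda$-spaces. For $i\colon Z\to Z'$, let $\tau\Box i$ be the induced
map $\Psi Z'\cup_{\Psi Z}\Psi'Z\to\Psi'Z'$. The operation $\tau\Box-$ preserves wedges
and cobase changes, and it takes a composite of maps $i_j$ to a composite of cobase
changes of the $\tau\Box i_j$. Therefore, if $\tau\Box i$ is a cofibration for all
cells $i$, then $\tau_Z$ is a cofibration for all cofibrant $Z$.
\end{obs}

Define $\sk_nZ(U)$ to be the colimit, in based spaces, of the $Z(U')$ over the nonempty
subsets $U'\subset U$ with at most $n$ elements. The $n$th latching space is
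$L_nZ=\sk_{n-1}Z(\bn)$. We have $\sk_0Z=\ast$ and $Z=\colim_n\sk_nZ$. Adjoining the
subsets with exactly $n$ elements gives a pushout
\begin{equation}\label{skeleton}
\sk_nZ=\sk_{n-1}Z\ \cup_{F_nL_nZ}\ F_n\big(Z(\bn)\big).
\end{equation}

\begin{lem}\label{latching}
A $\Lambda$-space $Z$ is cofibrant if and only if $L_nZ\to Z(\bn)$ is a
$(G\times\Sigma_n)$-cofibration for all $n\ge 1$.
\end{lem}
\begin{proof}
The condition is sufficient by \eqref{skeleton}. Conversely, let $\tau$ be the natural
map $L_nZ\to Z(\bn)$. For $Z=F_mX$, it is an isomorphism if $m\ne n$, and it is
$\ast\to X$ if $m=n$. So $\tau\Box(F_mA\to F_mX)$ is either an isomorphism or $A\to X$,
and Observation \ref{corner} applies.
\end{proof}

In \cite{MMO}, a \emph{$\sD_G$-$G$-space} is a $\sD$-space $Y$ such that, for each
subset $U\subset\bn$, the map $Y(U)\to Y(\bn)$ is a cofibration for the product of $G$
with the stabilizer of $U$ in $\Sigma_n$.

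\begin{lem}\label{input}
Every $\sD_G$-$G$-space $Y$ is cofibrant.
\end{lem}
\begin{proof}
Let $e_U\in\Pi(\bn,\bn)$ be the partial identity with domain $U$. Then $Y(U)$ is the
closed subspace of $Y(\bn)$ fixed by $e_U$. Since $e_Ue_{U'}=e_{U\cap U'}$, we have
$Y(U)\cap Y(U')=Y(U\cap U')$. Hence $L_nY$ is the union of the subspaces
$Y(\bn\setminus\{i\})$, and we apply (C3) and Lemma \ref{latching}.
\end{proof}

For a finite $G$-set $T$, write $\sD[T]=\sD(T,-)$ for the represented $\sD$-space, and
define $\Pi[T]$ similarly. Let $\sD^s(T,\bm)$ be the union of the summands of
$\sD(T,\bm)$ indexed by surjective $\phi$. Since $\sC(0)$ is a point, factoring $\phi$
through its image gives an isomorphism of $\Lambda$-spaces
\begin{equation}\label{free}
\sD[T]\cong\bigvee_{m\ge1}F_m\big(\sD^s(T,\bm)_+\big).
\end{equation}
Thus $\sD[T]$ is cofibrant. More generally, $\sD[T]\sma A\to\sD[T]\sma X$ is a wedge
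of cells for every $G$-cofibration $A\to X$ of based $G$-spaces.

\subsection{The categorical bar construction and the Segal machine}\label{segal}
A \emph{right module} $M$ consists of objects $M(T)$ for $T\in\sD_G$, together with
associative and unital maps $M(T')\sma\sD(T,T')\to M(T)$. The $M(T)$ will be either
$G$-spectra or $\sD$-spaces. The $\sD[T]$ form a right module $\sD[\bullet]$ under
composition. For a $G$-spectrum $P$, the $P^T$ form a right module $P^\bullet$ under
precomposition with the partial functions $\xi(f)$.

For a $\sD$-space $Y$, the bar construction $B(M,\sD_G,Y)$ is the realization of the
simplicial object with $q$-simplices
\[
\bigvee_{T_0,\dots,T_q}M(T_q)\sma\sD(T_{q-1},T_q)\sma\cdots\sma\sD(T_0,T_1)\sma Y(T_0).
\]
Only nonempty $T_i$ contribute.

\begin{defn}
The \emph{Segal machine} is $\bS Y=B(S^\bullet,\sD_G,Y)$. The \emph{bar resolution} of
$Y$ is the $\sD$-space $\overline Y=B(\sD[\bullet],\sD_G,Y)$. The action of $\sD$ on
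$Y$ gives a natural map of $\sD$-spaces $\varepsilon\colon\overline Y\to Y$.
\end{defn}

\begin{lem}\label{bar}
Let $Y$ be a cofibrant $\sD$-space.
\begin{enumerate}[(i)]
\item $\overline Y$ is cofibrant and $\varepsilon$ is a level equivalence.
\item If $M\to M'$ is a map of right modules such that each $M(T)\to M'(T)$ is a stable
equivalence of well-based $G$-spectra, then $B(M,\sD_G,Y)\to B(M',\sD_G,Y)$ is a stable
equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The $q$-skeleton of $B(M,\sD_G,Y)$ is obtained from the $(q-1)$-skeleton by cobase
change along a wedge, over sequences $(T_0,\dots,T_q)$, of maps
$M(T_q)\sma A\to M(T_q)\sma X$. Here
\[
X=\Delta^q_+\sma\sD(T_{q-1},T_q)\sma\cdots\sma\sD(T_0,T_1)\sma Y(T_0),
\]
and $A$ is the subspace where the simplex coordinate is on the boundary or one of the
morphisms is an identity. The inclusion $A\to X$ is an iterated pushout product of
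$\partial\Delta^q_+\to\Delta^q_+$, basepoint inclusions, and unit maps
$S^0\to\sD(T,T)$. These are $G$-cofibrations, the last by (C2) and Assumption
\ref{operad}. So $A\to X$ is a $G$-cofibration.

For $M=\sD[\bullet]$, this and \eqref{free} show that $\overline Y$ is cofibrant. For a
$G$-set $T$, inserting the $G$-fixed morphism $\id_T$ is an extra degeneracy, so
$\varepsilon(T)$ is a $G$-homotopy equivalence. Remark \ref{retract} completes (i).

In (ii), the skeletal inclusions are $h$-cofibrations whose quotients are wedges of the
spectra $M(T_q)\sma X/A$, with $X/A$ well-based. Lemma \ref{stable}(ii) and the five
lemma give a stable equivalence on each skeleton, and we pass to the colimit.
\end{proof}

\subsection{The operadic machine}\label{operadic}
A \emph{Steiner path} in a representation $V$ is a path $h$ of embeddings
$h(r)\colon V\to V$, $0\le r\le1$, that do not increase distances, with $h(1)=\id$. The
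Steiner operad \cite{St,GM} has as $\sK_V(U)$ the space of families $(h_i)_{i\in U}$ of
Steiner paths such that the $h_i(0)$ have disjoint images. Paths are composed
pointwise, $G$ acts by conjugation, and $h\mapsto h\times\id_W$ gives a map of operads
$\sK_V\to\sK_{V\oplus W}$. We write
\begin{equation}\label{shrink}
h^s(r)=h\big(s+(1-s)r\big).
\end{equation}
This deforms $h^0=h$ through Steiner paths to the constant path $h^1=\id$.

Let $\sD_V$ be the category of operators of $\sC\times\sK_V$. The $\sD_V$-spaces are
the algebras over the monad $\bD_V$ on $\Pi$-spaces given by
\[
(\bD_VZ)(U)=\sD_V(-,U)\otimes_\Pi Z .
\]
Put $\bL Z=Z(\one)$, and let $\delta_i\in\Pi(U,\one)$ be the partial function defined
only at $i\in U$. The monad acts on the right of the functor $\Sigma^V\bL$ by
Pontryagin--Thom collapse. Explicitly, let $f\in\sD_V(U,\one)$ have Steiner paths
$h_i$, and let $z\in Z(U)$. The action sends $(f,z)\sma v$ to $\delta_iz\sma w$ if
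$h_i(0)(w)=v$, and to the basepoint if there are no such $i$ and $w$.

\begin{defn}
For a $\sD_V$-space $Z$, let $\bE_VZ=B(\Sigma^V\bL,\bD_V,Z)$ be the realization of the
simplicial $G$-space with $q$-simplices $\Sigma^V\bL\bD_V^qZ$. For a
$\sD_{V\oplus W}$-space $Z$, the map $\sK_V\to\sK_{V\oplus W}$ induces a natural map
\begin{equation}\label{structure}
\bE_VZ\sma S^W\longrightarrow\bE_{V\oplus W}Z .
\end{equation}
A $\sD$-space $Y$ is a $\sD_V$-space for every $V$, by pullback. The \emph{operadic
machine} $\bE Y$ is the $G$-spectrum with $V$th space $\bE_VY$ and structure maps
\eqref{structure}. Isometries act through their actions on $S^V$ and $\sK_V$. The
inclusions of the $0$-simplices give a natural map
$\nu\colon\Sigma^\infty Y(\one)\to\bE Y$.
\end{defn}

The functors $\bD_V$, $\bL$, $\Sigma^V$, and realization all preserve colimits and
commute with smash products with based $G$-spaces. The faces, the degeneracies, the
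maps \eqref{structure}, and $\nu$ respect these smash products, as the formulas show.
Hence $\bE_V$ and $\bE$ also preserve colimits and such smash products.

The following two propositions are proven in Section \ref{proofs}.

\begin{prop}\label{invariance}
The functor $\bE_V$ takes cofibrant $\sD_V$-spaces to well-based $G$-spaces, and it
takes level equivalences between them to weak $G$-equivalences.
\end{prop}

For a finite $G$-set $T$, the map $t\mapsto\delta_t$ identifies $T_+$ with
$\Pi(T,\one)\subset\sD[T](\one)$. Restricting $\nu$ gives a map
$\iota\colon\Sigma^\infty T_+\to\bE\sD[T]$.

\begin{prop}\label{representable}
The map $\iota\colon\Sigma^\infty T_+\to\bE\sD[T]$ is a stable equivalence.
\end{prop}

\section{The comparison of the machines}\label{comparison}

We state the theorem precisely and deduce it from a characterization of the Segal
machine. We then translate it back to the original inputs of the two machines.

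\subsection{Statements}
The $0$-simplices with $T_0=\one$ give a map $\Sigma^\infty Y(\one)\to\bS Y$.

\begin{thm}\label{main}
Let $\sC$ satisfy Assumption \ref{operad}, and let $Y$ be a cofibrant $\sD$-space, for
example any $\sD_G$-$G$-space. Then $\bE Y$ and $\bS Y$ are connected by a zigzag of
three stable equivalences of orthogonal $G$-spectra. The zigzag is natural in $Y$ and
commutes with the maps from $\Sigma^\infty Y(\one)$.
\end{thm}

For $\sC$ an $E_\infty$ operad and $Y$ special, this is \cite[Theorem 6.1]{MMO}. By
Lemma \ref{input} and Propositions \ref{invariance} and \ref{representable}, the
theorem is the case $\Phi=\bE$ of the following one.

\begin{thm}\label{unique}
Let $\Phi$ be a functor from $\sD$-spaces to $G$-spectra that preserves colimits.
Suppose given natural, associative, and unital isomorphisms
$\Phi Z\sma A\cong\Phi(Z\sma A)$ for based $G$-spaces $A$, and a natural map
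$\nu\colon\Sigma^\infty Z(\one)\to\Phi Z$ compatible with them. Assume the following.
\begin{enumerate}[(a)]
\item $\Phi$ takes cofibrant $\sD$-spaces to well-based $G$-spectra, and level
equivalences between them to stable equivalences.
\item The restriction $\iota\colon\Sigma^\infty T_+\to\Phi\sD[T]$ of $\nu$ is a stable
equivalence for every finite $G$-set $T$.
\end{enumerate}
Then, for cofibrant $Y$, there is a natural zigzag of three stable equivalences under
$\Sigma^\infty Y(\one)$ between $\Phi Y$ and $\bS Y$.
\end{thm}

\subsection{The proof of Theorem \ref{unique}}
Let $J$ be the $\sD$-space $J(U)=\sF(\one,U)=U_+$, and put $P=\Phi J$. We shall show
that the maps in the following zigzag are stable equivalences.
\begin{equation}\label{zigzag}
\begin{gathered}
\xymatrix@C=2.6em{
\Phi Y & \Phi\overline Y\cong B(\Phi\sD[\bullet],\sD_G,Y)
   \ar[l]_-{\Phi\varepsilon}\ar[d]^{\theta}\\
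\bS Y=B(S^\bullet,\sD_G,Y)\ar[r]^-{\nu^\bullet} & B(P^\bullet,\sD_G,Y)}
\end{gathered}
\end{equation}

\emph{The map $\Phi\varepsilon$.} The resolution $\overline Y$ is built from the
$\sD[T]$ by colimits and smash products with $G$-spaces, and $\Phi$ preserves these.
So $\Phi\sD[\bullet]$ is a right module, and we have the displayed isomorphism. The map
$\Phi\varepsilon$ is a stable equivalence by (a) and Lemma \ref{bar}(i).

\emph{The map $\nu^\bullet$.} Since $J(\one)=S^0$, we have $\nu\colon S\to P$. The
$\Lambda$-space $J=F_1S^0$ is cofibrant. The map $\xi\colon\sD[\one]\to J$ is given on
$U$ by the projection $(U\times\sC(1))_+\to U_+$, so it is a level equivalence by
Assumption \ref{operad}. Now $\nu\colon S\to P$ is the composite
\[
S\xrightarrow{\ \iota\ }\Phi\sD[\one]\xrightarrow{\ \Phi\xi\ }\Phi J=P,
\]
so it is a stable equivalence by (a) and (b). By Lemma \ref{stable}(i), so is each
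$\nu^T\colon S^T\to P^T$. By Lemma \ref{bar}(ii), so is the map $\nu^\bullet$ in
\eqref{zigzag}.

\emph{The map $\theta$.} Evaluating partial functions at points gives a map of
$\sD$-spaces
\[
\mathrm{ev}\colon\sD[T]\sma T_+\longrightarrow J,\qquad (f,t)\longmapsto\xi(f)(t).
\]
Applying $\Phi$ gives a map $\Phi\sD[T]\sma T_+\to P$, with adjoint
\[
\theta_T\colon\Phi\sD[T]\longrightarrow P^T .
\]
The $\theta_T$ form a map of right modules. Indeed, the two maps
$\Phi\sD[T']\sma\sD(T,T')\sma T_+\to P$ that must agree are both obtained by applying
$\Phi$ to the map $(f,g,t)\mapsto\xi(f)\big(\xi(g)(t)\big)$.

Since $\mathrm{ev}(\delta_t,t')$ is the Kronecker delta, the naturality of $\nu$ shows
that the square
\[
\xymatrix{
\Sigma^\infty T_+\ar[r]^-{\iota}\ar[d]_{\kappa}&\Phi\sD[T]\ar[d]^{\theta_T}\\
S^T\ar[r]_-{\nu^T}&P^T}
\]
commutes. Here $\iota$, $\nu^T$, and $\kappa$ are stable equivalences, the last by
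Lemma \ref{stable}(iii). Hence $\theta_T$ is a stable equivalence. Its source and
target are well-based, so Lemma \ref{bar}(ii) shows that the induced map $\theta$ in
\eqref{zigzag} is a stable equivalence.

Finally, each of the three bar constructions receives a map from
$\Sigma^\infty Y(\one)$ into its $0$-simplices with $T_0=\one$. These maps are given by
$\iota\colon S\to\Phi\sD[\one]$, by $\nu\colon S\to P$, and by the identity of $S$.
They are compatible with $\theta$ and $\nu^\bullet$ by the square for $T=\one$. The
first is carried by $\Phi\varepsilon$ to $\nu\colon\Sigma^\infty Y(\one)\to\Phi Y$,
because $\varepsilon(\id_\one,y)=y$. \qed

\subsection{Algebras over $\sC$ and diagrams on $\sF$}
The original operadic machine takes a well-based $\sC$-algebra $X$ to the $G$-spectrum
with $V$th space $B(\Sigma^V,\bC_V,X)$, where $\bC_V$ is the monad of $\sC\times\sK_V$.
The original Segal machine takes an $\sF$-space $Y$ to $B(S^\bullet,\sF_G,Y)$. Both
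inputs determine $\sD$-spaces, namely $\bR X\colon U\mapsto X^U$ and $\xi^*Y$.

\begin{cor}
Let $\sC$ be an $E_\infty$ $G$-operad. If $\bR X$ and $\xi^*Y$ are connected by level
equivalences of cofibrant $\sD$-spaces, then the original machines take $X$ and $Y$ to
stably equivalent $G$-spectra.
\end{cor}
\begin{proof}
The formal isomorphisms $\bD_V\bR X\cong\bR\bC_VX$ of \cite[\S6]{MT} are equivariant,
and they identify the original operadic machine with $\bE\bR X$. This is equivalent to
$\bE\xi^*Y$ by Proposition \ref{invariance}, and so to $\bS\xi^*Y$ by Theorem
\ref{main}.

Consider $\xi\colon\sD(T,T')\to\sF(T,T')$ on $H$-fixed points. Its fiber over an
$H$-equivariant $\phi$ is $\prod_j\sC(\phi^{-1}j)^{H_j}$, where $j$ runs over
representatives of the $H$-orbits in $T'$. The $E_\infty$ condition says that these
factors are weakly contractible, so $\xi$ is a weak $G$-equivalence. By (C4) and (C5),
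$\bS\xi^*Y\to B(S^\bullet,\sF_G,Y)$ is a weak $G$-equivalence at every level $V$.
\end{proof}

\section{Proofs of the two properties of the operadic machine}\label{proofs}

We first express $\bD_V$ as a functor on $\Lambda$-spaces, where it takes cells to
wedges of cells. We then prove Propositions \ref{invariance} and \ref{representable}.
Tensor products over $\Lambda$ are a standard tool for operads with $\sC(0)=\ast$; see
\cite{MZZ}.

\subsection{The monad $\bD_V$ and cofibrations}
Fix $V$. For nonempty $U$ and $U'$, let $\sE(U,U')\subset\sD_V(U,U')$ be the union of
the summands indexed by everywhere defined functions. Let $\sE^s(U,U')$ be the part
indexed by surjections.

Sorting partial functions by their domains $U_0$ gives
\[
\Pi(U,-)=\bigvee_{\emptyset\ne U_0\subset U}\Lambda(U_0,-)_+
\qquad\text{and}\qquad
\sD_V(U,U')=\bigvee_{\emptyset\ne U_0\subset U}\sE(U_0,U')_+ .
\]
By the Yoneda lemma, composition
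$\sE(-,U')_+\otimes_\Lambda\Pi(U,-)\to\sD_V(U,U')$ is therefore an isomorphism.
Tensoring over $\Pi$ with a $\Pi$-space $Z$, we obtain
\begin{equation}\label{monad}
(\bD_VZ)(U')\cong\sE(-,U')_+\otimes_\Lambda Z .
\end{equation}
We use this formula to regard $\bD_V$ as a colimit preserving functor on
$\Lambda$-spaces. The unit $\eta\colon Z\to\bD_VZ$ is induced by $\Lambda\subset\sE$.
Factoring functions through their images, as in \eqref{free}, gives
\begin{equation}\label{cells}
\bD_VF_nX\cong\sE(\bn,-)_+\sma_{\Sigma_n}X
\cong\bigvee_{m=1}^nF_m\big(\sE^s(\bn,\bm)_+\sma_{\Sigma_n}X\big).
\end{equation}

\begin{lem}\label{Dcof}
The functor $\bD_V$ preserves cofibrations, and $\eta\colon Z\to\bD_VZ$ is a
cofibration if $Z$ is cofibrant.
\end{lem}
\begin{proof}
By \eqref{cells} and (C1), $\bD_V$ takes a cell to a wedge of cells. This proves the
first claim.

For the second, note that the unit of $\sK_V(1)$ is a nondegenerate basepoint. This
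follows from (C2), using the deformation \eqref{shrink} and the function
\[
u(h)=\sum_{j\ge1}2^{-j}\min\Big(1,\ \max_{r\in I,\ |v|\le j}|h(r)(v)-v|\Big).
\]
So $\sC(1)\times\sK_V(1)$ is well-based. By (C2) again, the inclusion
\[
\Sigma_n\longrightarrow\sE^s(\bn,\bn)=\Sigma_n\times\big(\sC(1)\times\sK_V(1)\big)^n
\]
is a $(G\times\Sigma_n\times\Sigma_n)$-cofibration.

Now let $i$ be the cell $F_nA\to F_nX$. By \eqref{cells}, $\eta\Box i$ is a wedge over
$m$ of maps $F_m(j_m)$. Here $j_m$ is obtained by passing to $\Sigma_n$-orbits from the
pushout product of $A\to X$ with $\ast\to\sE^s(\bn,\bm)_+$ if $m<n$, and with
$(\Sigma_n)_+\to\sE^s(\bn,\bn)_+$ if $m=n$. By (C1), each $F_m(j_m)$ is a cell, and
Observation \ref{corner} applies.
\end{proof}

\subsection{The proof of homotopy invariance}
Let $E$ be a space with commuting left $H$-action and right $\Sigma_n$-action. Call $E$
\emph{separated} if it maps equivariantly to the configuration space of injections
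$\bn\to N$, for some Hausdorff $H$-space $N$. Every point of $E$ then has a
neighborhood whose $\Sigma_n$-translates are pairwise disjoint.

For an $(H\times\Sigma_n)$-space $X$, a subgroup $K\subset H$, and a homomorphism
$\alpha\colon K\to\Sigma_n$, write $X^{[\alpha]}$ for the subspace fixed by the graph of
$\alpha$. Thus $Z(\bn)^{[\alpha]}=Z(\bn^\alpha)^K$. The next lemma is a standard piece
of equivariant bundle theory \cite{LM}.

\begin{lem}\label{orbits}
Let $E$ be separated, and let $f\colon X\to X'$ be an $(H\times\Sigma_n)$-map such that
$f^{[\alpha]}$ is a weak equivalence for all $K\subset H$ and
$\alpha\colon K\to\Sigma_n$. Then $E\times_{\Sigma_n}f$ is a weak $H$-equivalence.
\end{lem}
\begin{proof}
The map $E\times X\to E\times_{\Sigma_n}X$ is a principal $\Sigma_n$-covering. If the
orbit of $(e,x)$ is fixed by $K$, then $ke=e\,\alpha(k)$ for a unique homomorphism
$\alpha\colon K\to\Sigma_n$, and $x\in X^{[\alpha]}$. So the covering restricts to a
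principal $\Sigma_n$-covering
\[
\coprod_{\alpha\colon K\to\Sigma_n}E^{[\alpha]}\times X^{[\alpha]}
\longrightarrow(E\times_{\Sigma_n}X)^K .
\]
The source is a topological sum because it is a finite union of disjoint closed
subsets. The map $f$ induces a weak equivalence on the total spaces of these coverings,
and hence on their bases.
\end{proof}

\begin{lem}\label{tensor}
Let $f\colon Z\to Z'$ be a level equivalence of cofibrant $\Lambda$-spaces. Let $E$ be
a contravariant functor from $\Lambda$ to $H$-spaces such that every $E(\bn)$ is
separated. Then $E_+\otimes_\Lambda f$ is a weak $H$-equivalence.
\end{lem}
\begin{proof}
We prove by induction on $n$, for all $H$ and all such $E$ at once, that
$E_+\otimes_\Lambda\sk_nf$ is a weak $H$-equivalence. This is trivial for $n=0$. Assume
it for $n-1$.

For $\alpha\colon K\to\Sigma_n$, the functor $\Lambda(-,\bn^\alpha)$ has separated
values, with $N=\bn^\alpha$. Its tensor product with $\sk_{n-1}f$ is
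$\sk_{n-1}f(\bn^\alpha)$. So the inductive hypothesis says that $(L_nf)^{[\alpha]}$ is
a weak equivalence. The map $f(\bn)^{[\alpha]}$ is a weak equivalence by assumption.

Now \eqref{skeleton} gives a pushout of $H$-spaces
\[
\xymatrix{
E(\bn)\times_{\Sigma_n}L_nZ\ar[r]\ar[d]&E_+\otimes_\Lambda\sk_{n-1}Z\ar[d]\\
E(\bn)\times_{\Sigma_n}Z(\bn)\ar[r]&E_+\otimes_\Lambda\sk_nZ.}
\]
We may write products instead of half smash products on the left because $L_nZ$
contains the basepoint. The vertical maps are $H$-cofibrations by Lemma \ref{latching}
and (C1), and the same holds for $Z'$. The map $f$ induces weak $H$-equivalences on the
two left corners by Lemma \ref{orbits}, and on the upper right corner by induction. By
(C4), it does so on the pushout. Passing to the colimit over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{invariance}]
Let $U$ be a finite $H$-set. A point of $\sE(\bn,U)$ has an underlying function
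$\phi\colon\bn\to U$ and Steiner paths $h_1,\dots,h_n$. The function
\[
\bn\longrightarrow U\times V,\qquad i\longmapsto\big(\phi(i),\,h_i(0)(0)\big),
\]
is injective. So $\sE(\bn,U)$ is separated, with $N=U\times V$. By \eqref{monad} and
Lemma \ref{tensor}, $\bD_V$ preserves level equivalences between cofibrant objects.

Let $Z$ be a cofibrant $\sD_V$-space. By Lemma \ref{Dcof}, every $\bD_V^qZ$ is
cofibrant and every map $\bD_V^i\eta\bD_V^{q-i}Z$ is a cofibration. Hence the
simplicial $G$-space $\Sigma^V\bL\bD_V^qZ$ is good and degreewise well-based. A level
equivalence $Z\to Z'$ of cofibrant $\sD_V$-spaces induces a weak $G$-equivalence in
each degree $q$, by the first paragraph and (C4). Both claims now follow from (C5).
\end{proof}

\subsection{The values on representable functors}
Fix a finite $G$-set $T$. The $\sD_V$-space $\sD_V[T]$ is the free algebra
$\bD_V\Pi[T]$. By the extra degeneracy for free algebras
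\cite[Proposition 9.9]{MayGeo}, the inclusion
\begin{equation}\label{extra}
\Sigma^VT_+=\Sigma^V\bL\Pi[T]\longrightarrow\bE_V\sD_V[T]
\end{equation}
is a $G$-homotopy equivalence. It remains to replace $\sD_V[T]$ by $\sD[T]$, which
becomes harmless as $V$ grows. The next lemma expresses the known fact that the Steiner
operads stabilize to an $E_\infty$ operad \cite{GM}. We prove it by an Eckmann--Hilton
homotopy. Telescopes are reduced and are formed objectwise.

\begin{lem}\label{telescope}
For each $m$, the projection $\Tel_{n\ge m}\sD_{V_n}[T]\to\sD[T]$ is a level
equivalence of cofibrant $\sD_{V_m}$-spaces.
\end{lem}
\begin{proof}
The decomposition \eqref{free} is natural in the operad, so the telescope is a wedge of
$\Lambda$-spaces $F_j(X_+)$. It is therefore cofibrant.

Let $U$ be a finite $H$-set. Only the summands of $\sD_V(T,U)$ indexed by
$H$-equivariant partial functions $\phi$ contain $H$-fixed points. Such a summand is
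the product of the corresponding summand of $\sD(T,U)$ with the $H$-space
\[
\sK_V(\phi)=\prod_{j\in U}\sK_V(\phi^{-1}j).
\]
A point of this space is a family $(h_t)$ of Steiner paths indexed by the domain of
$\phi$. We must show that the unreduced telescope of the $\sK_{V_n}(\phi)^H$ is weakly
contractible. It suffices to show that $\sK_V(\phi)\to\sK_{V\oplus W}(\phi)$ is
$H$-homotopic to the constant map at an $H$-fixed point whenever $W$ contains the
permutation representation of $T$.

Let $(e_t)_{t\in T}$ be the orthonormal basis of that subrepresentation. Define Steiner
paths in $W$ by
\[
k_t(r)(w)=rw+(1-r)\Big(e_t+\frac{w}{2+2|w|}\Big).
\]
Then $gk_tg^{-1}=k_{gt}$, and the $k_t(0)$ have disjoint images. In the notation
\eqref{shrink}, the homotopy $(h_t\times k_t^{1-s})$ goes from $(h_t\times\id)$ to
$(h_t\times k_t)$. The required disjointness holds throughout because of the first
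coordinate. Then the homotopy $(h_t^s\times k_t)$ goes from $(h_t\times k_t)$ to the
fixed point $(\id\times k_t)$. Here disjointness holds because of the second
coordinate. Both homotopies are $H$-equivariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{representable}]
Fix $H$ and $k$. For $|k|\le m\le n$, put
\[
A_{m,n}=\big[S^{k+V_m},\ \bE_{V_m}\sD_{V_n}[T]\big]^H .
\]
The maps $\sD_{V_n}[T]\to\sD_{V_{n+1}}[T]$ and the natural maps \eqref{structure} make
this a functor of the pair $(m,n)$.

The functor $\bE_{V_m}$ commutes with telescopes, and spheres are compact. So Lemma
\ref{telescope} and Proposition \ref{invariance} give
\[
\colim_nA_{m,n}\cong\big[S^{k+V_m},\ \bE_{V_m}\sD[T]\big]^H .
\]
The colimit over all pairs $(m,n)$ is therefore $\pi_k^H(\bE\sD[T])$. On the other
hand, the pairs $(n,n)$ are cofinal, and \eqref{extra} identifies $A_{n,n}$ with
$[S^{k+V_n},\Sigma^{V_n}T_+]^H$, compatibly with suspension. So the same colimit is
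$\pi_k^H(\Sigma^\infty T_+)$. The resulting isomorphism is induced by \eqref{extra}
followed by the projection $\sD_{V_n}[T]\to\sD[T]$, and that composite is $\iota$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Compact Lie groups}\label{lie}

Now let $G$ be a compact Lie group with identity component $G_0$. Subgroups are closed
and homomorphisms are continuous. As in \cite[\S9]{MMO}, we index $G$-spectra on the
representations whose isotropy groups have finite index, which are the representations
of $\pi_0G$. Stable equivalences are defined by the groups $\pi_k^H$ for all
$H\subset G$, where $V_n$ is now the sum of $n$ copies of the regular representation of
$\pi_0G$.

\begin{thm}
With these conventions, Theorem \ref{main} holds for compact Lie groups.
\end{thm}
\begin{proof}
The facts quoted in Section \ref{prelim} hold in this generality. Every finite $G$-set
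is a $\pi_0G$-set. So its permutation representation embeds in some $V_n$, and the
dimension count in Lemma \ref{stable}(iii) is unchanged.

Call an $H$-space \emph{admissible} if $H\cap G_0$ acts trivially on it. We modify two
definitions. We test level equivalences only on admissible finite $H$-sets, and we
require the space $N$ in the definition of separated to be admissible. This affects
three steps of the proof.

First, Remark \ref{retract} holds with $G\times_HU$ replaced by the $\pi_0G$-set
induced from $U$ along $H/(H\cap G_0)\subset\pi_0G$.

Second, in Lemma \ref{orbits} there are still only finitely many homomorphisms
$\alpha\colon K\to\Sigma_n$. A point of $E^{[\alpha]}$ gives a $K$-equivariant injection
$\bn^\alpha\to N$, so $E^{[\alpha]}$ is empty unless $\bn^\alpha$ is admissible. The
hypothesis on $f^{[\alpha]}$ is therefore needed only for those $\alpha$.

Third, the spaces $N$ used in the proofs of Lemma \ref{tensor} and Proposition
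\ref{invariance} are $\bn^\alpha$ and $U\times V$. These are admissible when
$\bn^\alpha$ and $U$ are. The rest of the argument applies as written.
\end{proof}

\end{document}
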